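\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ups}{\upsilon}

\begin{document}

\title[The existence problem for non-orientable hypermaps]{The Hurwitz existence problem for hypermaps on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a hypermap is the triple of partitions listing the degrees of its black vertices, white vertices and faces. Deciding which types occur on an orientable surface is the existence problem of Hurwitz. We solve the analogous problem on all but finitely many non-orientable surfaces: on these surfaces, every triple of partitions allowed by Euler's formula occurs. It follows that the connection coefficients of the double coset algebra of the hyperoctahedral group are positive whenever the three partitions of $n$ have at most $n-C$ parts in total, where $C$ is an absolute constant. This is optimal up to the value of $C$.

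The proof splits a type into a bounded number of pieces built from coverings of prime degree, and then reconnects these pieces at a bounded cost in genus. When the degrees are bounded, they are reconnected along closed curves of a hyperbolic triangle orbifold. Otherwise they are reconnected through the largest faces.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{hypermap} is a connected graph, with vertices properly colored black and white, drawn on a closed surface so that every face is a disc. A face with $2k$ corners has \emph{degree} $k$. In a hypermap with $n$ edges, the degrees of the black vertices, white vertices and faces form three partitions $\lambda,\mu,\nu$ of $n$, and this triple is the \emph{type} of the hypermap. Writing $\ell$ for the number of parts, the surface has Euler characteristic
\begin{equation}\label{eq:euler}
\chi=\ell(\lambda)+\ell(\mu)+\ell(\nu)-n.
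\end{equation}
Ordinary maps correspond to $\mu=(2,\ldots,2)$.

Counting hypermaps of a given type on general surfaces amounts to computing the connection coefficients of the double coset algebra of the hyperoctahedral group in $S_{2n}$~\cite{HSS,GJ2}. For a single face there are exact formulas in the spirit of Harer and Zagier~\cite{HZ}, obtained by Bernardi~\cite{Ber} for maps and by Morales and Vassilieva~\cite{MV} for hypermaps. With many faces it is already difficult to decide whether the count is zero. On orientable surfaces this is the Hurwitz existence problem, and~\eqref{eq:euler} is not sufficient. For example, no triangulation of the torus has degrees $5,7,6,\ldots,6$~\cite{IKRSS}. Our main result settles the question on all but finitely many non-orientable surfaces.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that any partitions $\lambda,\mu,\nu$ of $n$ satisfying
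\begin{equation}\label{eq:cond}
\ell(\lambda)+\ell(\mu)+\ell(\nu)\le n-C
\end{equation}
form the type of a hypermap on a non-orientable surface.
\end{theorem}

The genus is not required to grow with $n$, and the degrees are unrestricted. We point out three consequences.

First, say that two perfect matchings of $[2n]$ have \emph{type} $\lambda$ if their union consists of cycles of lengths $2\lambda_1,2\lambda_2,\ldots$. Under condition~\eqref{eq:cond} there exist three matchings whose pairwise types are $\lambda,\mu,\nu$. In other words, the corresponding connection coefficient is positive. This fails with $n+2$ parts, as shown by $\lambda=\mu=(2^k)$ and $\nu=(2k-1,1)$ for $k\ge2$.

Second, Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c}~\cite{BGMV} conjectured that all vertex and face degrees allowed by Euler's formula are realized by an ordinary map on a non-orientable surface, provided $\chi\le0$. The special case $\mu=(2,\ldots,2)$ proves this for $\chi\le -C$.

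Third, the polynomials $h_{\lambda\mu\nu}(b)$ in the $b$-conjecture of Goulden and Jackson~\cite{GJ1} count rooted hypermaps on orientable surfaces at $b=0$, and on general surfaces at $b=1$. Under~\eqref{eq:cond} we get $h_{\lambda\mu\nu}(1)>h_{\lambda\mu\nu}(0)$, so none of these polynomials is constant.\\

Section~\ref{sec:defs} contains definitions and two arithmetic inputs. One of them is the solution of the Hurwitz problem in prime degree, from a recent preprint of Song, Wen and Zhang~\cite{SWZ}. That theorem produces orientable hypermaps without telling us which vertices and faces are adjacent. Most of our work consists in performing surgery on hypermaps whose local structure is unknown.

In Section~\ref{sec:flat} we show that a type with $\chi=0$ is realized, up to a small remainder, by at most three spheres or tori. Section~\ref{sec:bounded} treats bounded degrees. There we use a minimum cut to find a short curve in each piece, and subgroup separability to find one non-orientable surface containing all these curves. Section~\ref{sec:large} treats types with a large degree. There we cut a bounded number of edges and rebuild the faces that have been opened. The choice of these edges is justified in Section~\ref{sec:short}. In Section~\ref{sec:remarks} we extend Theorem~\ref{thm:main} to any number of partitions, with the same constant.\\

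We now recall the closest earlier results. Edmonds, Kulkarni and Stong~\cite{EKS} solved the orientable problem when one of the partitions is $(n)$, and conjectured the prime degree theorem. Edmonds, Ewing and Kulkarni~\cite{EEK} treated maps in which all vertices have the same degree and all faces have the same degree. Character bounds apply to orientable types that are close to being uniform~\cite{LS}. Infinite families of exceptions on the sphere and the projective plane are given in~\cite{BGMV}. For the $b$-conjecture, which remains open, see~\cite{CD,Moz}.

Three of our constructions are modelled on known ones. The gluing in Section~\ref{sec:bounded} is a geometric relative of the joining of coset diagrams used by Higman and Conder~\cite{Con}. The cut functional in Lemma~\ref{lem:open} is of a kind used in graph partitioning~\cite{AL}. Lemma~\ref{lem:oneface} is the usual way of producing unicellular non-orientable embeddings~\cite{Sta}.

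\section{Hypermaps and their types}\label{sec:defs}
This section fixes notation and collects the tools used in both halves of the proof.

The black vertices, white vertices and faces of a hypermap are its \emph{cells}, of \emph{colors} $1,2,3$ respectively. Joining the center of each face to its corners cuts the surface into $2n$ triangles. The vertices of this triangulation are the cells, and a cell of degree $k$ is surrounded by $2k$ triangles. Conversely, any color-preserving gluing of such triangles into a closed connected surface is a hypermap. The three colors therefore play symmetric roles. The gluings along the three kinds of sides are the three matchings mentioned in the introduction.

We view a type $\tau$ as a vector recording the number of cells of each color and degree. Types are added and compared coordinatewise. The \emph{size} $|\tau|$ is the common sum of the three partitions, and
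$$\de(\tau)=|\tau|-\#\{\text{cells of }\tau\}.$$
Both functions are linear, and a hypermap of type $\tau$ has Euler characteristic $-\de(\tau)$. A \emph{real type} is a nonnegative real vector with the same sum of degrees in each color. A type is \emph{uniform} if it uses a single degree in each color. We let $\iota=((1),(1),(1))$, so that $\de(\iota)=-2$.

\begin{theorem}[Song, Wen and Zhang~\cite{SWZ}]\label{thm:prime}
If $|\tau|$ is prime and $\de(\tau)$ is even and at least $-2$, then $\tau$ is the type of an orientable hypermap.
\end{theorem}

This is the case of three branch points of \cite[Theorem 1.1]{SWZ}. The partition $(1^n)$ is excluded there, but if it occurs then the other two partitions are $(n)$ and the statement is trivial.

\begin{theorem}[Vinogradov; Liu and Zhan~\cite{LZ}]\label{thm:goldbach}
There is an absolute constant $c_0$ such that, for every even $q\ge 2$, every integer $N\ge q^{c_0}$ with $N\equiv3\pmod q$ is a sum of three primes congruent to $1$ modulo $q$.
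\end{theorem}

\begin{lemma}\label{lem:rays}
Let $\phi$ be a real type with degrees at most $D$ and $\de(\phi)\ge0$. Then $\phi=\sum_j t_jh_j$ with at most $3D$ terms, where $t_j>0$ and $h_j$ is a type of even size at most $6D^6$, of one of the following kinds.
\begin{itemize}
\item \emph{Hyperbolic:} $h_j$ is uniform and $\de(h_j)>0$.
\item \emph{Flat:} $\de(h_j)=0$, and $h_j$ is either uniform or a positive combination of two uniform types $u,u'$ with $\de(u)<0<\de(u')$ whose degrees differ in only one color.
\end{itemize}
\end{lemma}

\begin{proof}
The real types of size $1$ form a product of three simplices, of dimension less than $3D$. Its vertices are uniform, and its edges join vertices that differ in one color. The vertices of its intersection with $\{\de\ge0\}$ are thus of the two stated kinds, and we apply Carath\'eodory's theorem. For the sizes, represent the uniform type with degrees $a,b,c$ in size $abc\le D^3$, so that $-2D^3\le\de\le D^3$. Then take $2u$ or $2(\de(u')u-\de(u)u')$.
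\end{proof}

\section{Flat types}\label{sec:flat}
Here we realize almost all the cells of a type with $\de=0$. We add $\iota$ in order to reach a prime size, and then remove the three unwanted cells by passing to a branched covering.

\begin{lemma}\label{lem:cover}
Let $h$ be a flat type as in Lemma~\ref{lem:rays}. There are an integer $d\le60D^3$ and a type $\omega\le dh$ with the following property. If $\pi\ge2Dh$ is a type with $\de(\pi)=0$ and $|\pi|+1$ is prime, then $d\pi+\omega$ is realized on the sphere or on the torus.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:prime}, the type $\iota+\pi$ is realized by a hypermap $X$ on the sphere. We shall lift its triangulation to a connected covering of degree $d$ branched over cells of $X$. The type $h$ uses degrees $a,b,c$, one in each color, with $1/a+1/b+1/c\ge1$.

Suppose that $a,b,c\ge2$. There is then a dihedral, Platonic or toroidal covering of the sphere with three branch points, over which all ramification indices are $a$, $b$ and $c$ respectively. Its degree $d$ is at most $\max(60,2D)$. Placing the branch points at the cells of $\iota$ gives the type $d\pi+\omega$, where $\omega$ is uniform of size $d$ with degrees $a,b,c$.

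Otherwise, up to permuting the colors, $h$ is a combination of uniform types with degrees $(a,b,1)$ and $(a,b,k)$, where $1/a+1/b+1/k<1$. Let $d=ab(k-1)$, and take a permutation of $[d]$ with $b(k-1)$ cycles of length $a$. Multiply it by $b-1$ cycles of length $k$, each of which merges $k$ cycles. The result $\sigma$ has $k-1$ cycles. Choose $x$ in one of them and $y_1,\ldots,y_{k-2}$ in the others. Multiplying on the left by $(\sigma(x)\ x\ y_1\cdots y_{k-2})$ gives a permutation of cycle type $(d-1,1)$, and the factors generate a transitive group.

The same construction works with $a$ and $b$ exchanged. Combining the two factorizations gives a connected covering with profiles $(a^{d/a})$, $(b^{d/b})$ and $a+b$ copies of $(k,1^{d-k})$. It has genus one by the Riemann--Hurwitz formula. Place the first two branch points at the cells of $\iota$ of colors $1$ and $2$. Place the others at cells of color $3$ and degree $1$, which is possible since $\pi\ge2Dh$. The lifted hypermap has type $d\pi+\omega$, where
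$$\omega=\big((a^{d/a}),\ (b^{d/b}),\ (k^{a+b},1^{d-k(a+b)})\big).$$

In both cases $\omega$ has size $d$ and uses only degrees of $h$, so $\omega\le dh$.
\end{proof}

\begin{prop}\label{prop:flat}
There is an absolute constant $c_1$ such that the following holds. Let $D\ge2$, and let $\phi$ be a real type with degrees at most $D$ and $\de(\phi)=0$. Then there are at most three hypermaps on spheres or tori whose total type $\beta$ satisfies $\beta\le\phi$ and $|\phi-\beta|\le D^{c_1}$.
\end{prop}

\begin{proof}
Write $\phi=\sum t_jh_j$ as in Lemma~\ref{lem:rays}, with $t_1$ maximal. All the $h_j$ are flat. If $t_1$ is below a fixed power of $D$ we take $\beta=0$, so we may assume that it exceeds any fixed power we need.

Apply Lemma~\ref{lem:cover} to $h_1$ and let $q=|h_1|$. Take $\lfloor t_1/d\rfloor-3$ copies of $h_1$. For each $j\ge2$, take $\lfloor t_j/(dq)\rfloor$ copies of $qh_j$, which we call bundles. The total size is a large multiple of $q$. By Theorem~\ref{thm:goldbach} it equals $\sum_{i=1}^3(P_i-1)$, with primes $P_i\equiv1\pmod q$.

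Consider three bins of capacities $P_i-1$. Place the bundles one at a time, always leaving free capacity at least $2Dq$ in the bin that is used. This is possible because the total free capacity stays larger than $3q(2D+6D^6)$. The remaining space is then filled exactly by the copies of $h_1$. A bin with fewer than $2D$ such copies contains no bundle, and we discard it. For every other bin, with content $\pi$, Lemma~\ref{lem:cover} realizes $d\pi+\omega$.

Since $3\omega\le3dh_1$, the total type is at most $\phi$. The losses due to rounding and to the discarded bins are bounded by a fixed power of $D$.
\end{proof}

\section{Types with bounded degrees}\label{sec:bounded}
The purpose of this section is to prove the following case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:bounded}
For every $K$ there is $C(K)$ such that every type $\tau$ with degrees at most $K$ and $\de(\tau)\ge C(K)$ is realized on a non-orientable surface.
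\end{theorem}

Fix positive integers $p_1,p_2,p_3$ with $\sum1/p_i<1$. Let $m$ be their least common multiple, and let $\ups$ be the uniform type of size $m$ with these degrees. Let $\Delta$ be a triangle with angles $\pi/p_i$ in the hyperbolic plane $\HH$, and let $W=\langle s_1,s_2,s_3\rangle$ be its reflection group. A hypermap is \emph{smooth} if its type is a multiple of $\ups$. The smooth hypermaps are the quotients of the tiled plane $\HH$ by torsion-free subgroups of finite index in $W$.

Every hypermap, smooth or not, has a \emph{folding map} to $\Delta$, which sends each triangle onto $\Delta$ respecting colors. A \emph{band} is a compact essential annulus embedded in a cylinder $\HH/\langle g\rangle$ and avoiding the cells, where $g\in W$ preserves orientation and has infinite order. A hypermap \emph{contains} the band if the annulus embeds in it compatibly with the folding maps.

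Bands arise as follows. Let $\Gamma\le W$, and consider a two-sided simple closed curve in the interior of the surface $\HH/\Gamma$ that avoids the cells. If it has infinite order in the fundamental group of this surface, then a thin neighborhood of it is a band.

If two hypermaps contain the same band, we can cut both along its core and glue the left bank of each to the right bank of the other. We call this \emph{cross-gluing}. It does not change the local structure of the folding map, so it preserves all the cells and their degrees.

\begin{lemma}\label{lem:hub}
For any bands $B_1,\ldots,B_t$, some smooth hypermap contains disjoint copies of them whose cores have a connected and non-orientable complement.
\end{lemma}

\begin{proof}
Let $g_j$ be the element associated with $B_j$. Let $g_0\in W$ be a glide reflection, and let $B_0$ be the image of its axis in $\HH/\langle g_0\rangle$. For $0\le j\le t$, let $F_j$ be the strip between a geodesic perpendicular to the axis of $g_j$ and its image under $g_j$. The preimage of $B_j$ in $\HH$ lies within bounded distance of the axis. Hence some half-plane $\Pi_j$ contains both this preimage and $\HH\setminus F_j$.

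Since $W$ is cocompact, any half-plane can be moved into any other by an element of $W$. After conjugating the $g_j$, we may therefore assume that the $\Pi_j$ have disjoint closures. By ping-pong, $H=\langle g_0,\ldots,g_t\rangle$ is free on these generators and has fundamental domain $\bigcap F_j$. Thus the $B_j$ embed disjointly in $\HH/H$.

By Scott's theorem~\cite{Sco}, every finitely generated subgroup of $W$ is an intersection of subgroups of finite index. Consequently the closure $\overline H$ of $H$ in the profinite completion $\widehat W$ is the profinite completion of $H$, which is torsion-free, and $\overline H\cap W=H$. Let $\Gamma=HN$, where $N$ is a sufficiently small normal subgroup of finite index in $W$. We claim three properties.
\begin{itemize}
\item $\Gamma$ is torsion-free. Indeed, $W$ has finitely many conjugacy classes of nontrivial torsion elements, so their $\widehat W$-conjugates form a compact set disjoint from $\overline H$.
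\item $\bigcup B_j$ embeds in $\HH/\Gamma$. This only requires $\Gamma$ to avoid finitely many elements of $W\setminus H$.
\item The map $H\to H_1(H;\ZZ/2)$ extends to $\Gamma$, because $H\cap N$ lies in its kernel.
\end{itemize}
The cores of $B_1,\ldots,B_t$ are then independent in $H_1(\HH/\Gamma;\ZZ/2)$, so their complement is connected. It contains the one-sided curve $B_0$.
\end{proof}

The next lemma absorbs an arbitrary type, with no condition on its degrees or on parity.

\begin{lemma}\label{lem:absorb}
Let $\gamma$ be a type of size $d\ge1$, and let $P\equiv1\pmod{2m}$ be a sufficiently large prime. Then $\gamma+\frac{d(P^2-1)}{m}\ups$ is the total type of finitely many hypermaps, each containing a band.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:prime} gives an orientable hypermap $X$ of type $\iota+\frac{P-1}m\ups$. Its degrees divide the $p_i$, so $W$ acts on its $2P$ triangles. Hence $W$ acts on the set $\Omega$ of the $P^2$ unordered pairs consisting of one triangle of each orientation. Let $Y$ be the disjoint union of the quotients $\HH/\Gamma$, with one point stabilizer $\Gamma$ for each orbit in $\Omega$. It is a compact surface tiled by $P^2$ triangles, and its boundary edges come from fixed points of the $s_i$.

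A nontrivial rotation about the $i$th corner of $\Delta$ fixes exactly two triangles of $X$, and hence exactly one element of $\Omega$. That element is fixed by the whole dihedral group of the corner. It follows that $Y$ has exactly one \emph{tip} of color $i$, meaning a boundary cell lying in a single triangle. Every other cell of color $i$ is either interior with $2p_i$ triangles, or on the boundary with $p_i$ triangles.

Each component of $Y$ has at least $P$ triangles, so its Euler characteristic is at most $\frac32-\frac P2(1-\sum1/p_i)$. For large $P$, each component therefore has either two handles or three boundary circles without tips.

We now construct an unbranched covering of $Y$ with $2d$ sheets, together with a locally constant perfect matching of the sheets over the boundary minus the tips. On a boundary circle with $j\ge1$ tips, choose matchings $M_0,\ldots,M_j$ of $[2d]$ such that the two matchings meeting at the tip of color $i$ have as type the $i$th partition of $\gamma$. As monodromy around this circle, take a permutation carrying $M_j$ to $M_0$. We make it even, if necessary, by composing it with a transposition of $M_0$.

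In each component, let $\theta$ be the product of these monodromies. If the component has two handles, write the even permutation $\theta^{-1}$ as a commutator and use it on the first handle. Otherwise write $\theta^{-1}$ as a product of two permutations of order at most two, and use them on two circles without tips. Each of these two permutations preserves some perfect matching. All the remaining generators act trivially, and the remaining circles receive arbitrary matchings.

Glue the boundary edges of the covering in pairs according to the matchings. The result is a disjoint union of hypermaps of total size $dP^2$. The cells above the tips have type $\gamma$, and every other cell of color $i$ has degree $p_i$. Finally, each component of $Y$ contains a band with trivial monodromy, either in its second handle or parallel to its third circle without tips. This band lifts to every sheet.
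\end{proof}

\begin{prop}\label{prop:link}
For any bands $B_1,\ldots,B_t$ there is $z_0$ with the following property. If for each $j$ some hypermap of type $\tau_j$ contains $B_j$, then $\tau_1+\cdots+\tau_t+z\ups$ is realized on a non-orientable surface for every $z\ge z_0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:absorb} to $\gamma=\ups$ with two different primes. The total types are of the form $P^2\ups$, so we obtain smooth hypermaps of types $u_1\ups,\ldots,u_r\ups$ with $\gcd(u_1,\ldots,u_r)=1$. Each of them has $\chi<0$, and hence contains a non-separating band $B_i'$. Cutting along it and gluing $x_i\ge1$ copies cyclically gives a hypermap of type $x_iu_i\ups$ that still contains $B_i'$.

Apply Lemma~\ref{lem:hub} to all the bands $B_j$ and $B_i'$, and cross-glue along each of them. The result is connected and non-orientable. Since $\sum x_iu_i$ takes every large value, the proposition follows.
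\end{proof}

We still have to find bands in hypermaps about which little is known. For a set $U$ of cells, let $\partial U$ be the set of edges of the triangulation with exactly one end in $U$.

\begin{lemma}\label{lem:open}
There is $\eps>0$ such that, for every $A$, some finite set of bands has the following property. Let $S$ be an orientable hypermap whose cells of color $i$ have degree at most $p_i$. Suppose that a nonempty set $U$, containing at most half of the cells, satisfies $|U|\le A$ and $|\partial U|\le\eps|U|$. Then $S$ contains a band from this set.
\end{lemma}

\begin{proof}
Since $W$ is a hyperbolic group, there is $L\ge2$ such that a nonempty word represents a nontrivial element whenever all its factors of length at most $L$ are reduced \cite[III.H.1.13--14]{BH}. By Tits' theorem \cite[Theorem 3.4.2]{Dav}, there is $M$ such that every non-reduced word of length at most $L$ acquires a factor $s_is_i$ after at most $M$ braid moves. Choose $\eps$ with $2\eps M<1$.

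Let $U'$ be a set of cells minimizing $|\partial U'|+2\eps|U'\triangle U|$. Comparison with $U$ gives $|U'\triangle U|\le|U|/2$ and $|\partial U'|\le\eps A$. In particular $\partial U'\neq\emptyset$. This is a minimum cut problem: the edges have capacity $1$, a source is joined to each cell of $U$ with capacity $2\eps$, and each other cell is joined to a sink with capacity $2\eps$. A maximum flow saturates $\partial U'$ outwards. Its restriction to the triangulation has divergence at most $2\eps$ in absolute value at every cell.

Each triangle has zero or two sides in $\partial U'$, so $\partial U'$ is dual to a union of disjoint cycles. Take one of them, oriented so that the flux across each step is $+1$. The sides it crosses spell a word $w$ in $s_1,s_2,s_3$, of even length at most $\eps A$.

We claim that every factor $v$ of $www\cdots$ of length at most $L$ is reduced. Suppose not. The dual path spelling $v$ has flux $|v|$, and we perform the braid moves on it one by one. Each move concerns $p_i$ consecutive steps around a cell of color $i$. If this cell has degree $p_i$, the move reroutes the path around its other side. If it has degree $k<p_i$, we instead subtract one full turn, which leaves $|p_i-2k|<p_i$ steps, and we stop. In both cases the flux changes by at most $2\eps$. If we never stop early, we finally cancel $s_is_i$, which does not change the flux. We end with a path of length at most $|v|-1$ and flux at least $|v|-2\eps M$. This contradicts the capacities.

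Hence $\cdots www\cdots$ spells an embedded line in the dual graph of the tiling of $\HH$. The element $g$ represented by $w$ has infinite order, and the line projects to a simple essential cycle in $\HH/\langle g\rangle$. A thin neighborhood of this cycle is a band contained in $S$. It depends only on $w$, and there are finitely many possible words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that there are types $\tau_1,\tau_2,\ldots$ with degrees at most $K$, with $\de(\tau_r)\to\infty$, and with no non-orientable realization. After passing to a subsequence, each coordinate is either constant or tends to infinity. Call the latter coordinates \emph{abundant}, and let $p_i$ be the largest abundant degree of color $i$. Since
$$\de(\tau_r)\le|\tau_r|\Big(1-\sum_i 1/p_i\Big)+O(1),$$
we have $\sum1/p_i<1$. We use the above notation for this triple.

Let $Q$ be the polyhedron of real types with $\de\ge0$ whose non-abundant coordinates take the given constant values. It is the sum of a polytope and of the cone of real types with $\de\ge0$ supported on the abundant coordinates. Let $\sigma$ be an integer point of $Q$, and decompose its component in the cone by Lemma~\ref{lem:rays}.

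By Proposition~\ref{prop:flat}, the flat terms are realized up to a bounded remainder by at most three spheres or tori. By repeated use of the separator theorem~\cite{GHT}, a graph of bounded genus and bounded degree with $N$ vertices falls into components of bounded size after deleting at most $\eps N/2$ edges. One of these components satisfies $|\partial U|\le\eps|U|$. So Lemma~\ref{lem:open} applies to each of these hypermaps that is large enough.

For each hyperbolic term, fix an orientable hypermap whose type is a multiple of $h_j$, using a torsion-free subgroup of a triangle group. Cut it along a non-separating curve and glue copies cyclically. This realizes the term up to a bounded remainder. If there are enough copies, Lemma~\ref{lem:open} applies to the cells in a fixed large number of consecutive copies.

Put all the remainders and all the small pieces together. They form a type $\gamma$ of bounded size, and we apply Lemma~\ref{lem:absorb} to $\gamma+\ups$, once and for all for each possible $\gamma$. We have now realized $\sigma+z'\ups$ by a collection of hypermaps, each containing a band. As $\sigma$ varies, the integer $z'$ and the list of bands take only finitely many values. Proposition~\ref{prop:link} therefore gives a single integer $Z$ such that $\sigma+Z\ups$ has a non-orientable realization for every integer point $\sigma$ of $Q$. But $\tau_r-Z\ups$ lies in $Q$ for large $r$, a contradiction.
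\end{proof}

\section{Types with a large degree}\label{sec:large}
We turn to types with a large face, and regard hypermaps as bicolored ribbon graphs.

A \emph{partial map} is a bicolored ribbon graph, possibly disconnected, in which some half-edges are unpaired. These are its \emph{stubs}. A black stub and a white stub can be \emph{joined} into an edge in two ways, which differ by a twist. The boundary components without stubs are the \emph{closed faces}. The other boundary components are divided by the stubs into \emph{arcs}, and there are as many arcs as stubs. The \emph{length} of an arc is its number of corners.

Two vertices of the same color are merged, or one vertex is split, by exchanging the successors of two half-edges. We shall use the following observation.
\begin{enumerate}
\item[($\star$)] If both half-edges are stubs, this operation changes neither the closed faces nor the lengths of the arcs. It only exchanges the end stubs of two arcs.
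\end{enumerate}

\begin{lemma}\label{lem:oneface}
Consider a partial map with $k$ stubs of each color, in which every connected component has a stub. Suppose that the stubs lie on $j$ boundary components, with $1\le j\le k$. Then they can be joined so as to create exactly one new face and to give a connected non-orientable hypermap.
\end{lemma}

\begin{proof}
If $j\ge2$, take a boundary component with at least two stubs. One of them can be joined to a stub on another boundary component. This decreases both $j$ and $k$ by one and closes no face. When $j=1$, any two stubs of opposite colors can be joined with the twist that does not split the boundary, and this adds a crosscap.
\end{proof}

Let $\sigma$ be a type with some marked cells. A \emph{draft} of $\sigma$ is a partial map with the vertex degrees of $\sigma$, such that:
\begin{itemize}
\item its closed faces have the degrees of some of the unmarked faces of $\sigma$, the other faces of $\sigma$ being called \emph{open};
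\item its arcs are distributed among the open faces, with an open face of degree $k$ receiving total length $2k$;
\item every connected component and every marked vertex has a stub.
\end{itemize}
A draft is \emph{$(s,E)$-short} if it has at most $s$ stubs and all its arcs have length at most $2E-10$.

To \emph{divide} a cell of a type is to replace it by cells of the same color with the same total degree.

\begin{lemma}\label{lem:split}
Give each cell $c$ of a type a weight $w_c\in[0,1]$, so that $\sum w_c\deg c$ is the same integer $x$ in each color. After dividing at most four cells in two, we can distribute the cells into two types so that the first has size $x$, and their numbers of cells are within $4$ of $\sum w_c$ and $\sum(1-w_c)$ respectively. The cells of weight $1$ go undivided to the first type, and those of weight $0$ to the second.
\end{lemma}

\begin{proof}
Keep fixed the weights equal to $0$ or $1$, the three weighted sums, and $\sum w_c$. At a vertex of the resulting polytope, at most four weights are fractional. Round the corresponding numbers $w_c\deg c$ to integers, preserving their sum in each color.
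\end{proof}

\begin{lemma}\label{lem:draft}
For every $c$ there is $s$ such that the following holds. Let $\sigma$ be a type with $\de(\sigma)\ge-c$ and at most $c$ marked cells. There is a disjoint union $X$ of hypermaps, whose faces are obtained by dividing faces of $\sigma$, and a set $Z$ of at most $s/2$ of its edges with this property: cutting any set of edges containing $Z$, followed by operations \emph{($\star$)}, gives a draft of $\sigma$. In particular, $\sigma$ has a draft with at most $s$ stubs.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:goldbach} with $q=2$, the size $|\sigma|$ is a sum of at most three primes and a bounded number $r\ge0$. Apply Lemma~\ref{lem:split} repeatedly with constant weights. This splits $\sigma$ into types of these sizes, each with $\de\ge-c-12$. Replace the type of size $r$ by $r$ isolated edges.

In each type of prime size, merge vertices of the same color until $\de$ is even and at least $-2$. If only one vertex of each color is left before this happens, then $\de$ is odd and at least $-1$, and we divide one vertex instead. Realize these types by Theorem~\ref{thm:prime}, and let $X$ be the union of all the pieces.

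The vertex degrees of $\sigma$ can be restored by a bounded number of exchanges of successors. Let $Z$ contain the edges involved in these exchanges. Add one edge on each face that is marked or comes from a divided face, one edge at each marked vertex, and one edge in each component. The conclusion follows from ($\star$).
\end{proof}

Let $\tau$ be a type with largest face degree $D$, and let $s\ge1$. We define its \emph{reserved} faces and its \emph{level} $E$ as follows.
\begin{itemize}
\item[(a)] If at least $s+1$ faces have degree at least $\sqrt D$, we reserve $s+1$ largest faces, and $E$ is the smallest of their degrees.
\item[(b)] Otherwise we reserve all the faces of degree at least $\sqrt D$, and $E=\lceil\sqrt D\rceil$.
\end{itemize}
In both cases $D\le E^2$, and the faces that are not reserved have degree at most $E$.

The \emph{distance} between two edge-sides of a face is the smaller number of corners separating them. A \emph{port} of a face is an edge whose two sides lie on that face at distance at least $10$.

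\begin{prop}\label{prop:complete}
For every $s$ there is $C_s$ such that the following holds. Let $\tau$ be a type with $\de(\tau)\ge C_s$, largest face degree $D\ge C_s$, and level $E$. Then there is a type $\sigma$ with at most $10$ marked cells such that:
\begin{enumerate}
\item[(i)] $\de(\sigma)\ge-10$ and $|\sigma|\le|\tau|$, the face degrees of $\sigma$ are at most $E$, and its vertex degrees are at most the largest vertex degree of $\tau$;
\item[(ii)] if $\tau_0$ is a type with face degrees at most $E$ and $\sigma+\tau_0$ has an $(s,E)$-short draft, then $\tau+\tau_0$ is realized by a non-orientable hypermap in which some face of degree $D$ has a port.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $s$ alone. Let $T$ be large in terms of $s$, and let $C_s$ be large in terms of $T$. Let $f$ be a reserved face of degree $D$.

\smallskip\noindent\emph{Step 1: spare half-edges.}
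In each color, list the vertices by decreasing degree and set aside the first $T$ half-edges. This truncates at most one vertex of each color. Since $\de(\tau)\ge T$, all these half-edges belong to vertices of degree at least $2$. In one color, say black, they all belong to vertices of degree at least $3$. Otherwise each color would have more than $(|\tau|-T)/2$ vertices, which contradicts $\de(\tau)\ge T$.

Remove these half-edges, and replace the reserved faces by a single face $H$ whose degree is their total degree minus $T$. This gives a type $\tau'$ of size $n'=|\tau|-T$ with $\de(\tau')\ge0$.

\smallskip\noindent\emph{Step 2: the type $\sigma$.}
Call a face of $\tau'$ other than $H$ \emph{small} if its degree is at most $5$, and \emph{medium} otherwise. Consider the real types $\phi\le\tau'$ that give weight $1$ to every medium face and weight $0$ to $H$. We claim that one of them satisfies
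\begin{equation}\label{eq:two}
\de(\phi)\ge0\qquad\text{and}\qquad\de(\tau'-\phi)\ge-1.
\end{equation}

Let $\phi_1$ consist of all the faces except $H$, together with the same fraction of every vertex. Since $\tau'$ has at most $n'$ vertices, $\de(\tau'-\phi_1)\ge-1$.

Let $\phi_2$ consist of the $F$ medium faces, of total degree $t$, together with the largest vertices. Let $y(x)$ be the fractional number of vertices needed to supply $x$ half-edges of each color, taking the largest first. The slopes of $y$ are nondecreasing and of the form $1/a+1/b$, so each is either at most $5/6$ or at least $1$. If they are at most $5/6$ on $[0,t]$, then $t-y(t)\ge t/6\ge F$. Otherwise they are at least $1$ on $[t,n']$, and $t-y(t)\ge n'-y(n')\ge F$. In both cases $\de(\phi_2)\ge0$.

If $\de(\phi_1)\ge0$, take $\phi=\phi_1$. Otherwise take the point of the segment $[\phi_1,\phi_2]$ at which $\de$ vanishes. This proves~\eqref{eq:two}.

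Round the size of $\phi$ down to an integer by lowering the weights of some vertices and small faces, and apply Lemma~\ref{lem:split}. We obtain two types $\sigma$ and $\rho$, both with $\de\ge-10$, where $\rho$ contains $H$ and no medium face. Mark the parts of the divided cells and the truncated vertices. Then (i) holds.

\smallskip\noindent\emph{Step 3: arcs of nearly the right lengths.}
Suppose that an $(s,E)$-short draft of $\sigma+\tau_0$ is given. We reassign its arcs. In case (a), we give them to distinct reserved faces other than $f$. In case (b), we leave them unassigned.

Let $g$ be either a reserved face other than $f$ or an open face of this draft. Let $a_g$ be the length of the arc given to $g$, with $a_g=0$ if there is none. Put
$$x_g=\max\big(0,\ \deg g-\lceil a_g/2\rceil-r\big),$$
where $r$ is chosen below.

We have $\sum x_g<\deg H$. Indeed, in case (a) the sum $\sum a_g/2$ is the total degree of the open faces, so $\sum x_g$ is at most the total degree of the reserved faces other than $f$. In case (b) it exceeds this total by at most $sE$. In both cases the claim follows from $D>T+sE$.

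Divide $H$ into faces of degrees $x_g$, omitting zeros, and one further face. Mark all of them. By Lemma~\ref{lem:draft}, the type obtained from $\rho$ in this way has a draft with at most $s'$ stubs, where $s'$ depends on $s$ but not on $r$. We take $r=6(s'+1)$, and give to $g$ the arcs of the face of degree $x_g$.

Take the union of the two drafts and of the spare half-edges, and restore the divided and truncated vertices by ($\star$). We get a partial map with the vertices of $\tau+\tau_0$. The faces still to be created are $f$, the faces $g$ above, and a bounded number of small faces. (A small face that was divided is to be created in one piece.) Each of them, except $f$, has been given $j\le s'+1$ arcs, possibly none. Its \emph{room}, meaning twice its degree minus the total length of these arcs, is bounded and at least $11j-1$. Indeed, if $x_g>0$ the room is $2r$ or $2r+1$. Otherwise $j\le1$, and when $j=1$ we have $a_g\le2E-10\le2\deg g-10$.

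\smallskip\noindent\emph{Step 4: closing these faces.}
Among the corners between spare half-edges, select at least $T/10$ of each color. We do this so that selected corners at a common vertex are at least five apart, and so that every corner at most two steps from a selected one is an arc of length $1$.

A \emph{comb} of length $k\ge2$ consists of $k$ unused selected corners of alternating colors, joined in a path, with the twists chosen so that they form one arc. Black spare vertices have degree at least $3$. Hence the boundary on the other side of a comb is interrupted at each black vertex by a stub, and this stub belongs to no selected corner.

Suppose that we prolong an arc by attaching a comb at one of its end stubs. The arc on the other side of that stub then gains at most two corners. No two arcs of the drafts are merged, and no face is closed. Moreover, each of the two prolonged ends now lies at a stub whose other side is an unassigned arc.

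Prolong every assigned arc at both ends by a comb of length $2$. Each of them gains at most $8$ corners, and now has two end stubs that it shares with no other assigned arc. For a face with $j\ge1$ arcs, link these arcs cyclically by $j$ combs. Give $j-1$ of the combs length $2$ or $3$, as the colors require, and let the last comb use the remaining room. That room is at least $2$, and it has the correct parity because the colors alternate around a face. For $j=0$, join the two ends of a comb of length twice the degree. Each operation closes the desired face and no other.

To prepare a port, form one more comb of length $2$, with edge $e$. Prolong the two arcs running along $e$ at both ends by combs of length $4$.

\smallskip\noindent\emph{Step 5: the last face.}
We have made a bounded number of joins, and every connected component still has a stub. There are $T+O(1)$ stubs of each color. They lie on at most $T/3+T/2+O(1)$ boundary components, where both error terms are bounded. For large $T$, Lemma~\ref{lem:oneface} completes the partial map to a connected non-orientable hypermap with one more face. Counting corners shows that this face has degree $D$. The edge $e$ is a port of it.
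\end{proof}

The following proposition provides the short drafts. Its proof is postponed to the next section.

\begin{prop}\label{prop:short}
There are absolute constants $s$ and $E_0$ such that the following holds for $E\ge E_0$. Let $\sigma$ be a type with $\de(\sigma)\ge-10$ and at most $10$ marked cells, whose face degrees are at most $E$ and whose vertex degrees are at most $E^2$. Then $\sigma$ has an $(s,E)$-short draft.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s$ and $E_0$ from Proposition~\ref{prop:short}. Let $K=\max(C_s,E_0^2)$ and $C=\max(C_s,C(K))$, and let $\de(\tau)\ge C$. If all the degrees are at most $K$, apply Theorem~\ref{thm:bounded}. Otherwise permute the colors so that a cell of largest degree is a face. The type $\sigma$ given by Proposition~\ref{prop:complete} then satisfies the hypotheses of Proposition~\ref{prop:short}. We conclude by (ii) with $\tau_0=0$.
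\end{proof}

\section{Proof of the existence of short drafts}\label{sec:short}
We now prove Proposition~\ref{prop:short}. The difficulty is that cutting an edge in order to shorten one arc may open another face of degree close to $E$.

Throughout, $E$ is large and all faces have degree at most $E$. A face is \emph{long} if its degree exceeds $E-5$. A nonempty set of edges of a hypermap is \emph{good} if every long face meeting it does so along two sides at distance at least $10$. Cutting a good set leaves only arcs of length at most $2E-10$, and a union of good sets is good.

\begin{lemma}\label{lem:poly}
For every $c$ there is $s$ such that the following holds for large $E$. Every type $\sigma$ with $|\sigma|\le E^c$, with $\de(\sigma)\ge-10$, with at most $10$ marked cells and with face degrees at most $E$ has an $(s,E)$-short draft.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:draft}, it suffices to show that in a hypermap of size at most $E^c$, every edge $e$ lies in a good set of size bounded in terms of $c$.

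Start from one side of $e$. A \emph{step} goes from a side of a long face to a side of the same face at distance at least $10$, and then crosses the edge. Let $N_r$ be the number of sides reached in at most $r$ steps. We stop when we reach a face that is not long, or two sides of one face at distance at least $10$. Until then, each face contains at most $19$ reached sides, and each reached face offers at least $E$ exits. Hence $N_{r+1}\ge EN_r/19$. Since $N_r\le2E^c$, we stop after $O(c)$ steps.

Take $e$ together with the edges crossed by the one or two walks that made us stop, for each of the two sides of $e$. This set is good.
\end{proof}

\begin{lemma}\label{lem:torus}
For large $E$, every hypermap on the sphere or the torus with face degrees at most $E$ has a good set of at most two edges.
\end{lemma}

\begin{proof}
If there is no long face, any edge will do. If a long face has two sides at distance at least $10$ that both border faces which are not long, take these two edges.

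Otherwise, all but at most $19$ sides of each long face border long faces. A simple graph on the torus or the sphere has a vertex of degree at most $6$, so some long face $F$ is adjacent to at most six other long faces. For large $E$, it therefore shares more than $100$ edges with a single long face $F'$, possibly equal to $F$. Two of these edges have sides at distance at least $10$ along both $F$ and $F'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Let $\kappa=((13),(13),(13))$, so that $\de(\sigma+\kappa)\ge0$. Write $\sigma+\kappa=\sum t_jh_j$ as in Lemma~\ref{lem:rays} with $D=E^2$, and let $t'_j=\max(t_j-11,0)$. We extract three groups of cells from $\sum t'_jh_j$.

\smallskip\noindent\emph{Flat terms.}
Proposition~\ref{prop:flat} realizes their sum by at most three spheres or tori, up to a remainder of size polynomial in $E$. In each of these hypermaps we cut the good set given by Lemma~\ref{lem:torus}.

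\smallskip\noindent\emph{Hyperbolic terms without long faces.}
Apply Lemma~\ref{lem:draft} to the sum of the corresponding types $\lfloor t'_j\rfloor h_j$. Its arcs automatically have length at most $2E-10$.

\smallskip\noindent\emph{Hyperbolic terms with long faces.}
Let $s_1-2$ be the constant of Lemma~\ref{lem:poly} for $c=13$, and let $y_0=\max(C_{s_1},s_1+1)$. Each such term with $\lfloor t'_j\rfloor\ge y_0$ gives a sum of \emph{blocks} $yh_j$, with $y_0\le y<2y_0$, equal to $\lfloor t'_j\rfloor h_j$. Order all the blocks by nondecreasing face degree. We show by induction that every initial sum of blocks is realized by a hypermap with a port.

Let $\tau$ be the next block, with face degree $k$, and let $\tau_0$ be the sum of the previous ones. For the parameter $s_1$, the block has level $k$. Since $E$ is large, its size is at most $12y_0E^{12}\le k^{13}$. By Lemma~\ref{lem:poly}, the type that Proposition~\ref{prop:complete} associates with $\tau$ has an $(s_1-2,k)$-short draft. If $\tau_0\ne0$, cutting the port of its realization gives a $(2,k)$-short draft of $\tau_0$. Part (ii) of that proposition now realizes $\tau+\tau_0$ with a port.

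After the last block we cut the port, which gives a $(2,E)$-short draft of the sum of all the blocks.

\smallskip
The cells of $\sigma+\kappa$ that have not been used form a type whose size is bounded by a fixed power of $E$. This type has $\de\ge0$, because the spheres and tori have $\de\le0$. It is also at least $\sum\min(t_j,11)h_j$. So each of its coordinates is at least the minimum of $11$ and the same coordinate of $\sigma+\kappa$. We can therefore write it as $\gamma+\kappa$, where $\gamma$ contains the marked cells and $\de(\gamma)\ge-10$.

Lemma~\ref{lem:poly} gives a short draft of $\gamma$. The union of all these drafts is a draft of $\sigma$. Its arcs have length at most $2E-10$, and its number of stubs is bounded by an absolute constant.
\end{proof}

\section{Additional remarks}\label{sec:remarks}
Theorem~\ref{thm:main} extends to constellations on non-orientable surfaces in the sense of~\cite{CD}. We state the extension in terms of matchings. For a partition $\lambda$ of $n$, let $v(\lambda)=n-\ell(\lambda)$.

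\begin{cor}
Let $k\ge3$, and let $\lambda^1,\ldots,\lambda^k$ be partitions of $n$ with $\sum v(\lambda^i)\ge2n+C$. Then there are perfect matchings $M_1,\ldots,M_k,M_{k+1}=M_1$ of $[2n]$ such that $(M_i,M_{i+1})$ has type $\lambda^i$ for all $i$, and whose union is connected and not bipartite.
\end{cor}

\begin{proof}
Two consecutive partitions $\lambda,\mu$ can be replaced by a single partition $\nu$ whenever $(\lambda,\mu,\nu)$ is the type of a union of hypermaps. If $v(\lambda)+v(\mu)\le n-1$, there is a bicolored forest with degrees $\lambda$ and $\mu$ (see~\cite{EKS}), and it gives a partition $\nu$ with $v(\nu)=v(\lambda)+v(\mu)$. If $v(\lambda)+v(\mu)\ge n$, Lemma~\ref{lem:oneface} applied to isolated vertices gives a non-orientable hypermap with $\nu=(n)$.

By induction, these two reductions show that every list containing $(n)$ and satisfying $\sum v\ge2n-2$ has a connected realization.

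For $k=3$ the corollary is Theorem~\ref{thm:main}. For $k\ge4$, choose the consecutive pair with the smallest sum. If this sum is at most $n-1$, use the first reduction and induction on $k$. Otherwise use the second reduction. It provides non-bipartiteness, and it leaves a list containing $(n)$ with $\sum v\ge2n-1$.
\end{proof}

We have not computed the constant $C$, and the proof of Theorem~\ref{thm:bounded} as written gives no explicit bound. The exceptions on the projective plane show that $C\ge0$, and the conjecture of~\cite{BGMV} predicts $C=0$ for ordinary maps. Each of our reconnections consumes some genus, so the method does not reach the Klein bottle. That conjecture is thus left open on finitely many surfaces. Our constructions also say nothing about the signs of the individual coefficients of $h_{\lambda\mu\nu}(b)$.

\begin{thebibliography}{99}
\bibitem{AL} R. Andersen and K. J. Lang. An algorithm for improving graph partitions. In \emph{Proc. SODA}, 2008.
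\bibitem{Ber} O. Bernardi. An analogue of the Harer-Zagier formula for unicellular maps on general surfaces. \emph{Adv. in Appl. Math.} 48, 2012.
\bibitem{BGMV} E. Boros, V. Gurvich, M. Milani\v{c} and J. Vi\v{c}i\v{c}. On the degree sequences of dual graphs on surfaces. arXiv:2008.00573.
\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem{CD} G. Chapuy and M. Do{\l}\c{e}ga. Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions. \emph{Adv. Math.} 409, 2022.
\bibitem{Con} M. D. E. Conder. Generators for alternating and symmetric groups. \emph{J. London Math. Soc.} 22, 1980.
\bibitem{Dav} M. W. Davis. \emph{The geometry and topology of Coxeter groups}. Princeton University Press, 2008.
\bibitem{EEK} A. L. Edmonds, J. H. Ewing and R. S. Kulkarni. Regular tessellations of surfaces and $(p,q,2)$-triangle groups. \emph{Ann. of Math.} 116, 1982.
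\bibitem{EKS} A. L. Edmonds, R. S. Kulkarni and R. E. Stong. Realizability of branched coverings of surfaces. \emph{Trans. Amer. Math. Soc.} 282, 1984.
\bibitem{GHT} J. R. Gilbert, J. P. Hutchinson and R. E. Tarjan. A separator theorem for graphs of bounded genus. \emph{J. Algorithms} 5, 1984.
\bibitem{GJ1} I. P. Goulden and D. M. Jackson. Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions. \emph{Trans. Amer. Math. Soc.} 348, 1996.
\bibitem{GJ2} I. P. Goulden and D. M. Jackson. Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials. \emph{Canad. J. Math.} 48, 1996.
\bibitem{HSS} P. J. Hanlon, R. P. Stanley and J. R. Stembridge. Some combinatorial aspects of the spectra of normally distributed random matrices. \emph{Contemp. Math.} 138, 1992.
\bibitem{HZ} J. Harer and D. Zagier. The Euler characteristic of the moduli space of curves. \emph{Invent. Math.} 85, 1986.
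\bibitem{IKRSS} I. Izmestiev, R. B. Kusner, G. Rote, B. Springborn and J. M. Sullivan. There is no triangulation of the torus with vertex degrees $5,6,\ldots,6,7$ and related results: geometric proofs for combinatorial theorems. \emph{Geom. Dedicata} 166, 2013.
\bibitem{LS} M. W. Liebeck and A. Shalev. Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks. \emph{J. Algebra} 276, 2004.
\bibitem{LZ} M.-C. Liu and T. Zhan. The Goldbach problem with primes in arithmetic progressions. In \emph{Analytic number theory (Kyoto, 1996)}, London Math. Soc. Lecture Note Ser. 247, 1997.
\bibitem{MV} A. H. Morales and E. A. Vassilieva. Bijective evaluation of the connection coefficients of the double coset algebra. In \emph{Proc. FPSAC}, 2011.
\bibitem{Moz} S. Mozgovoy. Refined $b$-conjecture, Hurwitz theory and Hilbert schemes. arXiv:2612.06115.
\bibitem{Sco} P. Scott. Subgroups of surface groups are almost geometric. \emph{J. London Math. Soc.} 17, 1978; correction, 32, 1985.
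\bibitem{SWZ} J. Song, H. Wen and Z. Zhang. The Hurwitz existence problem in prime degree. arXiv:2609.20572.
\bibitem{Sta} S. Stahl. Generalized embedding schemes. \emph{J. Graph Theory} 2, 1978.
\end{thebibliography}

\end{document}
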